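\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\tilde O}
\newcommand{\HAM}{\mathsf{Ham}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathinner{.\,.}}

\title{The Streaming $k$-Mismatch Problem:\\ Faster Tradeoffs with a Streamed Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the streaming $k$-mismatch problem with pattern length $m$, text length $n$, and alphabet size $\sigma$. For $k\le s\le m$, Golan, Kociumaka, Kopelowitz, and Porat [CPM 2020] solved it in $\Ot(s)$ space and $\Ot(n+n\min(k^2/m,\tau))$ total time, where $\tau=\min(k/\sqrt s,\sigma m/s)$, after unrestricted offline preprocessing of the pattern.

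We strengthen this theorem in two ways. First, we remove the offline preprocessing. The pattern is read once, in $\Ot(k)$ space and polylogarithmic worst-case time per character. This settles an open problem of Golan et al.\ with essentially optimal bounds. Second, for every fixed $0<\eps\le1/4$, the factor $\tau$ can be replaced by $k^\eps+\tau^{1-\delta}$, where $\delta=\Omega(\eps^6)$. Hence total time $\Ot(n+\min(nk/\sqrt m,\sigma n))$ is attainable in $\Ot(k+m^{1-\Omega(1)})$ space whenever $\min(k/\sqrt m,\sigma)\ge m^{\Omega(1)}$. We also prove a time--space lower bound for arithmetic algorithms. It shows that attaining this time in $\Ot(k)$ space on binary strings would force the matrix multiplication exponent to be $2$.
\end{abstract}

\section{Introduction}

Let $P$ be a pattern of length $m$ and $T$ a text of length $n\ge m$, over an alphabet of size $\sigma$. The \emph{$k$-mismatch problem} asks for all length-$m$ substrings of $T$ within Hamming distance $k$ of $P$, together with their distances. Offline, it can be solved in $\Ot(\sigma n)$ time~\cite{FP74} and in $\Ot(n+nk/\sqrt m)$ time~\cite{GU18}; the logarithmic factors were reduced in~\cite{CGKKP20,CJVX23}. Very recently, Fischer, Jin, Polak, and Uzna\'nski~\cite{FJPU26} obtained a polynomial improvement for $k\ge m^{1/2+\Omega(1)}$, through a faster algorithm for sums of sparse convolutions. Their algorithm is offline, and their theorems do not bound its space.

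\paragraph{The streaming model.}
Here $T$ is revealed character by character, each answer is due before the next character arrives, and all stored data counts towards the space. Following~\cite{PP09,CFPSS16,GKP18}, Clifford, Kociumaka, and Porat~\cite{CKP19} achieved $\Ot(k)$ space, which is essentially optimal, with $\Ot(\sqrt k)$ time per character of the pattern and of the text. Golan, Kociumaka, Kopelowitz, and Porat~\cite{GKKP20} then traded space for total time. For $k\le s\le m$, put
\[
\tau=\min\left(\frac{k}{\sqrt s},\frac{\sigma m}{s}\right).
\]
Their algorithm uses $\Ot(s)$ space, $\Ot(n+n\min(k^2/m,\tau))$ total time, and $\Ot(\sqrt k)$ worst-case time per character. For $s=m$ it matches~\cite{FP74,GU18}. They left open whether less space suffices.

\begin{question}\label{q:time}
Is total time $\Ot(n+\min(nk/\sqrt m,\sigma n))$ possible in space substantially below $m$, ideally $\Ot(k)$?
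\end{question}

\paragraph{Preprocessing the pattern.}
The bounds of~\cite{GKKP20} exclude the time and space spent on $P$. If $P$ precedes $T$ in the stream, the best bound in the literature known to us is the $\Ot(n\sqrt k)$ total time of~\cite{CKP19}, even for $k\le\sqrt m$. This is the second problem posed in~\cite{GKKP20}.

\begin{question}\label{q:pattern}
Can the pattern be streamed within the same bounds as a text of length $m$?
\end{question}

\paragraph{Our results.}
Our main theorem addresses both questions.

\begin{theorem}\label{thm:main}
For every fixed $0<\eps\le\frac14$, there are $\delta=\Omega(\eps^6)$ and a randomized algorithm for the $k$-mismatch problem that, given $k\le s\le m$, makes one pass over $P$ and then one pass over $T$.
\begin{enumerate}
\item It reads $P$ in $\Ot(k)$ space and $\Ot(1)$ worst-case time per character.
\item It reads $T$ in $\Ot(s)$ space, $\Ot(k^{(1-\delta)/2})$ worst-case time per character, and total time
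\[
\Ot\left(n+n\min\left(\frac{k^2}{m},\ \tau,\ k^\eps+\tau^{1-\delta}\right)\right).
\]
\end{enumerate}
All answers are given without delay and are correct with high probability.
\end{theorem}

Part 1 answers Question~\ref{q:pattern} with stronger bounds than were asked for. In particular, for $k\le\sqrt m$ the whole input is processed in $\Ot(k)$ space and $\Ot(n)$ time, instead of $\Ot(n\sqrt k)$. Part 2 is never slower than~\cite{GKKP20}, up to logarithmic factors. For a suitable $\eps$, it is polynomially faster whenever $k^{\Omega(1)}\le\tau\le k^2/m$, even on binary strings. It gives the following answer to Question~\ref{q:time}.

\begin{corollary}\label{cor:time}
If $\min(k/\sqrt m,\sigma)\ge m^\eps$, then total time $\Ot(n+\min(nk/\sqrt m,\sigma n))$ is attainable in $\Ot(k+m^{1-\eps\delta})$ space.
\end{corollary}

For the strongest form of Question~\ref{q:time}, with $\Ot(k)$ space, we prove a barrier. On binary strings with at most $k$ ones in total, the task amounts to printing the coefficients of a product of two sparse polynomials in order. The convolution routines of~\cite{CKP19,GKKP20} and of this paper do so by arithmetic operations whose sequence depends only on the supports. Section~\ref{sec:lower} defines such programs formally.

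\begin{theorem}\label{thm:lower}
Let $k\le s\le m$ and $\tau_2=\min(k^2/m,m/s)\ge64$. There are two supports in $[0\dd m)$, of total size at most $k$, for which every arithmetic program with $s$ registers that prints the product in order makes
\[
\Omega\left(m\,\tau_2^{\,\omega-2}\,(k/s)^{2-2\omega/3}\big/\log m\right)
\]
multiplications. Here $\omega$ is the exponent of matrix multiplication over the field of the program.
\end{theorem}

Thus, for $m^{1/2+\Omega(1)}\le k\le m^{1-\Omega(1)}$, such programs cannot combine $\Ot(k)$ space with near-linear time unless $\omega=2$. Substituting $3$ for $\omega$ gives the upper bound of~\cite{GKKP20} for $\sigma=2$ and $n=\Theta(m)$, up to logarithmic factors. This explains why our improvement uses fast matrix multiplication.

Several gaps remain. The constant $\delta$ is very small, and we do not improve the term $nk^2/m$. Theorem~\ref{thm:lower} does not apply to general word-RAM algorithms. For those, Question~\ref{q:time} remains open for constant alphabets, and also in its $\Ot(k)$-space form.

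\section{Algorithmic Overview and Organization}

Strings are indexed from $0$, and $X[i\dd j)=X[i]\cdots X[j-1]$. A positive integer $\rho$ is a \emph{$d$-period} of $X$ if $X[i]\ne X[i-\rho]$ for at most $d$ indices $i\in[\rho\dd|X|)$. A \emph{$d$-mismatch occurrence} of $Q$ is a position $i$ with $\HAM(Q,T[i\dd i+|Q|))\le d$. The \emph{mismatch information} of two equal-length strings lists the positions where they differ, with both characters. We use two consequences of the triangle inequality. Two $d$-mismatch occurrences of $Q$ at distance $\pi$ make $\pi$ a $2d$-period of $Q$. Also, $k$ substitutions turn a $d$-period into a $(d+2k)$-period.

We work on a word RAM with $\Theta(\log n)$-bit words, each character fitting in a word. The lengths $m$ and $n$ are given. The notation $\Ot$ hides factors polylogarithmic in $n$, and hidden constants in time and space bounds may depend on $\eps$. High probability means $1-n^{-c}$ for any fixed $c$. A randomized step that exceeds its budget is aborted and counts as an error.

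\subsection{Overview}

As in~\cite{CFPSS16,CKP19,GKKP20}, we distinguish whether or not $P$ has an $O(k)$-period $\rho\le k$.

\paragraph{The periodic case.}
This case reduces to sums of sparse convolutions. Section~\ref{sec:conv} computes them by the scheme of~\cite{FJPU26}, with two changes. We use a different decomposition into a sparse and a low-rank matrix, which makes $\delta$ polynomial in $\eps$. We also order the computation so that it takes near-linear space. Section~\ref{sec:periodic} applies the result online.

\paragraph{Reading the pattern.}
Section~\ref{sec:pattern} describes the summaries that we keep for $O(\log m)$ prefixes of $P$. It suffices to estimate the number of mismatches of each candidate period within a constant factor, and this takes only $\Ot(1)$ time per character.

\paragraph{The aperiodic case.}
The solution in~\cite{GKKP20} relies on a dictionary built offline. In Section~\ref{sec:aperiodic}, we instead extend occurrences along prefixes of doubling length, as in~\cite{PP09,CKP19}. A sampling filter leaves at most one candidate per $k$ positions, so we can spend $\Ot(k)$ time verifying each candidate with sketches. The difficulty is that a candidate is identified at its end, while its verification needs a sketch taken at its start. We recover that sketch by replaying a compressed version of the text.

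\section{Convolution Summation in Small Space}\label{sec:conv}

For $f:\Z\to\Z$, let $|f|$ be the size of its support. For $\F=(f_1,\dots,f_t)$ and $\G=(g_1,\dots,g_t)$, write
\[
\|\F\|=\sum_j|f_j|,\qquad \F\otimes\G=\sum_j f_j*g_j,
\]
where $*$ is convolution. Functions are given as lists of non-zero entries. We call $(\F,\G)$ an \emph{instance of size $N$} if all supports lie in $[0\dd N)$, all values lie in $\{-1,0,1\}$, and $\|\F\|+\|\G\|=O(N)$.

\subsection{Decomposing Hankel Matrices}

Dvir and Liu~\cite{DL20} proved that Fourier and Toeplitz matrices are not rigid. We need a polynomial saving in the rank, with an explicit exponent. The proof combines their use of coprime Kronecker factors with interpolation on a typical range, an idea of Alman and Williams~\cite{AW17}. See~\cite{Sin26} for a related decomposition.

\begin{lemma}\label{lem:hankel}
For every $0<\alpha\le\frac12$, there are an integer $B$ and $\gamma=\Omega(\alpha^2/\log(1/\alpha))$, with $\gamma\le\frac12$, such that the following holds. Let $H[a,b]=z(a+b)$ be a $q\times q$ matrix over a prime field whose order exceeds $q$ and is $1$ modulo $4B$. In $\Ot(q^6)$ field operations, given a generator of the multiplicative group, one can write $H=S+UV$, where $S$ has $O(q^\alpha)$ non-zero entries per column and $U$ has $O(q^{1-\gamma})$ columns.
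\end{lemma}

\begin{proof}
We may assume that $q$ is large. Put $\theta=\alpha/20$ and $j=\lceil7/\theta^2\rceil$. Choose distinct primes $p_1,\dots,p_j\in(j,j^2]$, and define
\[
B=\prod_i p_i^2,\qquad \beta=\frac{B+1}2,\qquad \ell=\lceil\log_\beta q\rceil,\qquad \gamma=\frac1{\log_2\beta}.
\]
Since $\log B=O(j\log j)$, the value of $\gamma$ is as claimed. The group $G=\Z_B^\ell$ is a product of $D=j\ell$ cyclic groups of orders $p_i^2$. Its size satisfies $j^{2D}\le|G|=O(2^\ell q)=O(q^2)$.

We first decompose the Fourier matrix of $G$. The Fourier matrix of $\Z_{p^2}$, divided by $p$, squares to the permutation matrix of $x\mapsto-x$. Hence it is diagonalizable, with eigenvalues $\iota^e$ for $e\in\{0,1,2,3\}$, where $\iota^2=-1$. Let $\Phi$ be the Kronecker product of these $D$ normalized matrices. In each factor, replace every eigenvalue $\iota^e$ by $e$, and let the resulting matrix act on the corresponding coordinate of $G$. Let $J$ be the sum of these $D$ operators.

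The products of the factors' eigenvectors form a common eigenbasis of $J$ and $\Phi$. On a uniformly random member of this basis, their eigenvalues are $X$ and $\iota^X$, where $X$ is a sum of $D$ independent integers in $[0,3]$. By Hoeffding's inequality,
\[
\Pr\big[\,|X-\mathbb EX|>\theta D\,\big]\le2\exp(-2\theta^2D/9)\le2\cdot4^{-\ell}.
\]
Let $\pi$ be a polynomial of degree at most $2\theta D$ with $\pi(x)=\iota^x$ for all integers $x$ within $\theta D$ of $\mathbb EX$. These integers are distinct in the field, because $D=O(\log q)$. Put $S_0=\pi(J)$. Then $\Phi-S_0$ has rank at most $2|G|4^{-\ell}$. An entry of $S_0$ vanishes if its two indices differ in more than $2\theta D$ coordinates. So the number of non-zero entries in a column is at most
\[
\sum_{i\le2\theta D}\binom Di j^{4i}\le\left(\frac{3j^4}{2\theta}\right)^{2\theta D}\le j^{10\theta D}\le|G|^{5\theta}.
\]

Now write the indices of $H$ with $\ell$ digits in base $\beta$. Two digits sum to less than $B$. Therefore $H$ is a submatrix of the matrix $H'[u,v]=z'(u+v)$ on $G$, where $z'(w)=z(\sum_iw_i\beta^i)$ and $z$ is extended by zeros. Expanding $z'$ in characters gives $H'=\Phi\Lambda\Phi$ for a diagonal matrix $\Lambda$. Thus
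\[
H'=S_0\Lambda S_0+(\Phi-S_0)\Lambda\Phi+S_0\Lambda(\Phi-S_0).
\]
The first term has at most $|G|^{10\theta}=O(q^\alpha)$ non-zero entries per column. The other two have total rank at most $4|G|4^{-\ell}=O(q2^{-\ell})=O(q^{1-\gamma})$. Restrict them to $H$ and factor the low-rank part by Gaussian elimination. All steps take $\Ot(|G|^3)$ operations.
\end{proof}

\subsection{The Offline Algorithm}

\begin{fact}[{\cite{LR83}; for the range of $\kappa$, see \cite[Fact 3.4 and the remark after it]{FJPU26}}]\label{fact:mm}
For fixed $\xi>0$ and $\kappa\ge1$ with $\kappa>1/(4\xi)$, an $R\times R^\kappa$ matrix can be multiplied by an $R^\kappa\times R$ matrix in $O(R^{1+\kappa+\xi})$ operations.
\end{fact}

In characteristic zero, such a bound comes from recursion on a fixed bilinear identity with rational coefficients. It therefore also holds modulo every sufficiently large prime. The explicit range of $\kappa$ is needed only for the estimate $\delta=\Omega(\eps^6)$.

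Without the space bound and the estimate on $\eta$, the next lemma follows from~\cite[Theorem 1.2]{FJPU26}. The splitting into sparse and compressed parts, and the use of Fact~\ref{fact:mm} on slices, are taken from their proof.

\begin{lemma}\label{lem:offline}
For every $0<\eps\le\frac12$, there is $\eta=\Omega(\eps^6)$ such that an instance of size $N$ with $t$ pairs can be solved in $\Ot(N^{1+\eps}+tN^{1-\eta})$ time and $\Ot(N)$ space.
\end{lemma}

\begin{proof}
Take $B$ and $\gamma$ from Lemma~\ref{lem:hankel} for $\alpha=\eps/2$, and set
\[
\kappa=\lceil2/\gamma\rceil,\qquad d=\lceil(4\kappa+2)/\eps\rceil,\qquad q=\lceil N^{1/d}\rceil,\qquad \eta=\frac{\gamma}{2d}.
\]
Then $\eta=\Omega(\eps\gamma^2)=\Omega(\eps^6)$. We compute modulo a prime of size $\Theta(N)$ that is $1$ modulo $4B$ and exceeds $2\|\F\|+2q$. This determines the outputs, whose absolute values are at most $\|\F\|$. Such a prime exists by the prime number theorem for a fixed progression. It can be found, together with a generator $\zeta$, in $\Ot(N)$ time.

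Writing positions in base $q$ turns each function into a polynomial in $d$ variables, of degree below $q$ in each. It suffices to evaluate the sum of products on the grid $\{\zeta^0,\dots,\zeta^{2q-1}\}^d$, which has $O(N)$ points. Interpolating along each axis and substituting $X_i=X^{q^i}$ then gives the answer in $O(Nq)$ time and $O(N)$ space.

The evaluation matrix of one axis is $E[a,b]=\zeta^{ab}$, for $a<2q$ and $b<q$. Since $ab=\binom{a+b}2-\binom a2-\binom b2$, it is a submatrix of a Hankel matrix with rescaled rows and columns. Lemma~\ref{lem:hankel} gives $E=S+UV$, where, after padding, $U$ has $r=\Theta(q^{1-\gamma})$ columns. Put $R=2qr$.

\emph{Rounds and batches.}
We use one round for each of the $O(q^{2\kappa})$ assignments of grid values to the last $2\kappa$ variables. Substituting them does not increase the number of non-zero coefficients. There remain $e=d-2\kappa$ variables; put $M=q^e$. Within a round, we process the pairs in batches of $R^\kappa$, padding the last batch with zeros.

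\emph{Sparse and compressed parts.}
For a coefficient vector $x$ of the batch, compute
\[
x^{(0)}=S^{\otimes e}x,\qquad x^{(i)}=\big(S^{\otimes(i-1)}\otimes V\otimes E^{\otimes(e-i)}\big)x\quad(1\le i\le e),
\]
where $\otimes$ on matrices is the Kronecker product. Let $U_i$ apply $U$ along axis $i$. Since $UV=E-S$, telescoping gives
\[
E^{\otimes e}x=x^{(0)}+\sum_{i=1}^eU_ix^{(i)}.
\]
The vector $x^{(0)}$ has $O(\min(M,|x|N^{\eps/2}))$ non-zero entries, which we accumulate in a search tree. Each other $x^{(i)}$ has length $O(Mq^{-\gamma})$. To compute it, apply the factors $S$ and $V$ to the non-zero entries of $x$, and then apply the factors $E$ by fast multipoint evaluation. All parts of $x$ cost $\Ot(|x|N^{\eps/2}q+Mq^{-\gamma})$ time.

For each pair $(x,y)$, we must add the entrywise product of $E^{\otimes e}x$ and $E^{\otimes e}y$ to the output. The terms involving $x^{(0)}$ or $y^{(0)}$ are computed on the supports of these two vectors. An entry of $U_ix^{(i)}$ takes $O(r)$ time, so this costs $\Ot((|x|+|y|)N^{\eps/2}q)$.

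\emph{Products of compressed parts.}
Fix $i,i'\ge1$, and choose two axes that include $i$ and $i'$. Fixing all other coordinates defines $O(M/q^2)$ slices. In one slice, let $u_x$ and $v_y$ be the restrictions of $x^{(i)}$ and $y^{(i')}$. Both have length $R$. Summed over the batch, each of the $4q^2$ entries of the entrywise product of $U_ix^{(i)}$ and $U_{i'}y^{(i')}$ in this slice is a known linear form in the matrix $\sum_{(x,y)}u_xv_y^{\top}$. By Fact~\ref{fact:mm} with $\xi=\gamma/4$, the slice costs
\[
O\big(R^{1+\kappa+\gamma/4}+q^2R^2\big)=O\big(R^\kappa q^{2-\gamma/2}\big).
\]
A batch therefore costs $O(R^\kappa Mq^{-\gamma/2})$ in this step.

\emph{Complexities.}
Summing over all rounds and batches, the time is
\[
\Ot\big(N^{1+\eps/2}q^{2\kappa+1}+(t+R^\kappa)Nq^{-\gamma/2}\big)=\Ot(N^{1+\eps}+tN^{1-\eta}),
\]
because $R^\kappa=O(q^{2\kappa})$ and $q^{2\kappa+1}=O(N^{\eps/2})$. One batch occupies $O(R^\kappa M)=O(N)$ words. The decomposition of $E$ and any single matrix product take $\Ot(N)$ time, and hence $\Ot(N)$ space.
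\end{proof}

\begin{corollary}\label{cor:offline}
For an instance of size $N$, let $\mu=\min\big(t,\sqrt{\|\F\|\|\G\|/N}\big)$. The instance can be solved in $\Ot(N)$ space and time
\[
\Ot\Big(N+\min\Big(\sum_j|f_j||g_j|,\ N\mu,\ N^{1+\eps}+N\mu^{1-\eta}\Big)\Big).
\]
\end{corollary}

\begin{proof}
The first bound comes from enumerating pairs of non-zero entries. For a threshold $\theta\le N$, the Cauchy--Schwarz inequality gives
\[
\sum_j\min(|f_j||g_j|,\theta)\le\min\Big(t\theta,\sqrt{\theta\|\F\|\|\G\|}\Big)\le\mu\sqrt{\theta N}.
\]
Use enumeration for the pairs with $|f_j||g_j|\le\theta$. For the second bound, take $\theta=N$ and use one FFT per remaining pair. For the third, take $\theta=N^{1-\eta}$ and apply Lemma~\ref{lem:offline} to the remaining pairs. Here $\mu N^{1-\eta/2}=O(N\mu^{1-\eta})$, since $\mu=O(\sqrt N)$. The three bounds can be evaluated in advance, and we run the cheapest method.
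\end{proof}

\section{Periodic Pattern and Arbitrary Text}\label{sec:periodic}

Let $X_c$ be the indicator function of the character $c$ in a string $X$, let $P^R$ be the reverse of $P$, and let $\Delta_\rho f(i)=f(i)-f(i-\rho)$. Put $\F=(\Delta_\rho T_c)_c$ and $\G=(\Delta_\rho P^R_c)_c$. We need the following known tools.

\begin{fact}[{\cite[Sections 3 and 6]{GKKP20}, building on \cite{CFPSS16,CKP19}}]\label{fact:periodic}
Let $\rho\le k$ and $d=O(k)$.
\begin{enumerate}
\item[(a)] The function $C=\sum_cT_c*P_c^R$ satisfies $C(i)=[\F\otimes\G](i)+2C(i-\rho)-C(i-2\rho)$. The alignment of $P$ ending at $i$ has distance $m-C(i)$. If $\rho$ is a $d$-period of $P$ and of $T$, then $\|\F\|+\|\G\|=O(k)$.
\item[(b)] The longest suffix with $d$-period $\rho$ of a streamed string can be maintained in $O(k)$ space and $O(1)$ time per character. The stored suffix can be scanned from left to right in $O(1)$ time per character.
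\item[(c)] If $\rho$ is a $d$-period of $P$, the streaming $k$-mismatch problem reduces, without delay, to $O(n/m)$ instances whose texts have length at most $3m/2$ and $O(k)$-period $\rho$. At any time $O(1)$ instances are active, and each receives at most two characters per arrival. The reduction uses $O(k)$ space and $O(1)$ time per character.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:periodic}
Given an $O(k)$-period $\rho\le k$ of $P$ and the non-zero entries of $\G$, sorted by index, the text can be processed within the bounds of part 2 of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:periodic}(c), we may assume that $T$ has length at most $3m/2$ and $O(k)$-period $\rho$. By Fact~\ref{fact:periodic}(a), it suffices to compute $[\F\otimes\G](i)$ when $T[i]$ arrives. Both sequences have $O(k)$ non-zero entries, at most two per index. We obtain those of $\F$ from a buffer of $\rho$ characters and store them all.

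We use a dyadic schedule, as in~\cite{CEPP11,GKKP20}. Let $s'$ be the largest power of two not exceeding $s$. The indices $0$ and $1$ of $\G$ are handled directly. The other indices are partitioned into pieces $[aN\dd(a+1)N)$. For each power of two $N<s'$ we take $a\in\{2,3\}$, and for $N=s'$ we take $2\le a\le2m/s'$.

The contribution of piece $a$ at scale $N$ to the outputs $[bN\dd(b+1)N)$ depends only on the entries of $\F$ in $[(b-a-1)N\dd(b-a+1)N)$. Translate this range and the piece so that both start at $0$. The output $bN+i$ then moves to $N+i$, for every $a$. Hence the contribution of scale $N$ to block $b$ is one instance of size $2N$, with a pair for each character and piece. It can be assembled in $\Ot(N)$ time, omitting empty pairs.

This instance involves only entries of $\F$ at indices below $(b-1)N$. We solve it while the characters at $[(b-1)N\dd bN)$ arrive, spreading the work evenly. We use Corollary~\ref{cor:offline} with parameter $\eps/2$, and let $\delta$ be the resulting $\eta$. Each output is then a sum of $O(\log s)$ available numbers, and the space is $\Ot(s)$.

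\emph{Time per character.}
Let $\mu_b$ be the value of $\mu$ for block $b$ at scale $N$. Then $\mu_b=O(\min(k,N)/\sqrt N)=O(\sqrt k)$. If $N>k^2$, then $\mu_b=O(1)$, and otherwise $N^{\eps/2}\le k^\eps$. In both cases the block costs
\begin{equation}\label{eq:block}
\Ot\big(N+N\min(\mu_b,\ k^\eps+\mu_b^{1-\delta})\big).
\end{equation}
Since $\eps\le\frac14$ and $\delta\le\frac12$, this is $\Ot(k^{(1-\delta)/2})$ per arrival.

\emph{Total time.}
Scale $N$ has $O(m/N)$ blocks. We claim that $N\sum_b\mu_b=O(m\tau)$. For $N=s'$, an instance has $O(\sigma m/s)$ pairs and $O(k)$ non-zero entries, so $\mu_b=O(\tau)$. For $N<s'$, an instance has at most $2\sigma$ pairs, and each entry of $\F$ belongs to $O(1)$ instances. Hence $\mu_b\le2\sigma$ and $\sum_b\mu_b^2=O(k^2/N)$. By Cauchy--Schwarz, $N\sum_b\mu_b=O(\min(\sigma m,k\sqrt m))=O(m\tau)$.

Summing~\eqref{eq:block} over blocks and scales gives $\Ot(m+m\tau)$. By concavity, it also gives $\Ot(mk^\eps+m\tau^{1-\delta})$. Finally, an entry of $\F$ and an entry of $\G$ are paired in at most two instances. So the first bound of Corollary~\ref{cor:offline} sums to $\Ot(m+k^2)$. Multiplying by $O(n/m)$ completes the proof.
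\end{proof}

\section{Reading the Pattern}\label{sec:pattern}

We keep three kinds of summaries. The first is the sketch of Clifford et al. It is defined for strings of length at most $n$ over a prime field of size $n^{\Theta(1)}$ that contains the alphabet.

\begin{fact}[{\cite[Section 2]{CKP19}}]\label{fact:sketch}
There is a randomized sketch $\sk_k(X)$ of $O(k)$ field elements with the following operations, each using $\Ot(k)$ space.
\begin{enumerate}
\item[(a)] From the sketches of two equal-length strings, one can decide with high probability, in $\Ot(k)$ time, whether their distance is at most $k$. If so, one also obtains their mismatch information.
\item[(b)] A character can be appended to the sketched string in $\Ot(1)$ time, and the current sketch can be retrieved in $\Ot(k)$ time.
\item[(c)] Given the lengths, any two of $\sk_k(X)$, $\sk_k(Y)$, $\sk_k(XY)$ yield the third in $\Ot(k)$ time. For $a\ge1$, either of $\sk_k(X)$, $\sk_k(X^a)$ yields the other in $\Ot(k)$ time.
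\end{enumerate}
\end{fact}

Every coordinate of this sketch has the form $\sum_ic_iX[i]$ or $\sum_ic_iX[i]^2$. So if $X$ and $Y$ have equal lengths and are never both non-zero at a position, their entrywise sum satisfies
\begin{equation}\label{eq:add}
\sk_k(X+Y)=\sk_k(X)+\sk_k(Y).
\end{equation}

The second summary tests for a small approximate period. It uses the binary projections of Karloff~\cite{Kar93}.

\begin{lemma}\label{lem:test}
After one pass over a string $Q$, with $\Ot(k)$ space and $\Ot(1)$ time per character, one can in $\Ot(k)$ time either return some $\rho\le k$ or declare $Q$ \emph{aperiodic}. With high probability, a returned $\rho$ is a $256k$-period of $Q$. A string declared aperiodic never has a $64k$-period $\rho\le k$.
\end{lemma}

\begin{proof}
Let $D(\rho)$ count the indices $i$ with $Q[i]\ne Q[i-\rho]$. Let $D_h(\rho)$ be the same count after applying a pairwise independent hash function $h$ from characters to bits. Then $D_h(\rho)\le D(\rho)$ and $\mathbb E D_h(\rho)=D(\rho)/2$. Hence $D_h(\rho)\ge D(\rho)/4$ with probability at least $1/3$. Let $\hat D(\rho)$ be the maximum over $\Theta(\log n)$ independent functions. It is at most $D(\rho)$, and with high probability at least $D(\rho)/4$. Return any $\rho\le k$ with $\hat D(\rho)\le64k$. If there is none, declare $Q$ aperiodic.

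To compute the counts, split $Q$ into blocks of $k$ characters. The contribution of a block to $D_h(1),\dots,D_h(k)$ is given by two convolutions of length $O(k)$, involving that block and its predecessor. We compute them by FFT while the next block arrives, or after the pass for the final blocks.
\end{proof}

The third summary is a filter. It uses the residue sampling of Chan et al.~\cite{CGKKP20}. It also uses exact streaming pattern matching, which takes $\Ot(1)$ space and $\Ot(1)$ time per character of both the pattern and the text, and is correct with high probability~\cite{BG14,CKP19}.

\begin{lemma}\label{lem:filter}
After one pass over $Q$ and $\Ot(k)$ setup time, one can accept or reject each position $i$ as soon as $T[i\dd i+|Q|)$ has been read. With high probability, every $k$-mismatch occurrence of $Q$ is accepted, and every accepted position is a $32k$-mismatch occurrence. Both passes use $\Ot(k)$ space and $\Ot(1)$ time per character.
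\end{lemma}

\begin{proof}
Let $K=\lceil Ck\log n\rceil$ for a large constant $C$. A \emph{trial} draws a uniform prime $p\in[K,2K]$ and $\lfloor p/(4k)\rfloor$ independent uniform residues modulo $p$. Position $i$ \emph{passes} if $Q[x]=T[i+x]$ for all $x$ in the sampled classes.

With at most $k$ mismatches, $i$ passes with probability at least $3/4$. Now suppose that there are at least $32k$ mismatches, and fix $32k$ of them. A difference of two positions has at most $\log n/\log K$ prime divisors in $[K,2K]$, and this range contains $\Omega(K/\log K)$ primes. For large $C$, a given mismatch thus shares its class with another of the fixed ones with probability at most $1/16$. By Markov's inequality, the mismatches occupy at least $16k$ classes with probability at least $7/8$. Hence $i$ passes with probability at most $1/8+\exp(-2)<1/3$. We accept by majority over $\Theta(\log n)$ trials.

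To implement a trial, feed $Q[r]Q[r+p]\cdots$ to an exact matcher, for each sampled residue $r<|Q|$. During the setup, make $p$ copies of that matcher, one for each class of text positions modulo $p$. A text character is sent only to the $\Ot(1)$ matchers of its class. Once $T[i\dd i+|Q|)$ has been read, the verdict for residue $r$ is the latest answer of its copy for the class $(i+r)\bmod p$.
\end{proof}

\paragraph{The summary of $P$.}
If $m<67k$, we store $P$. Otherwise, let $h\ge1$ be the largest integer with $32k\cdot2^h\le m-3k$, and put
\[
L_j=32k\cdot2^j\quad(0\le j<h),\qquad L_h=m-3k,\qquad Q_j=P[0\dd L_j).
\]
Thus $2L_{j-1}\le L_j<4L_{j-1}$. For all $j$ in parallel, we compute $\sk_k(Q_j)$ and run Lemmas~\ref{lem:test} and~\ref{lem:filter} on $Q_j$. We also keep $\sk_{259k}(P)$, the first $k$ characters of $P$, and its last $3k$ characters. This takes $\Ot(k)$ space and $\Ot(1)$ time per character.

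\section{Aperiodic Pattern and Arbitrary Text}\label{sec:aperiodic}

In this section, $Q_h$ has been declared aperiodic. We write $\sk$ for $\sk_k$ and condition on the success of all randomized subroutines.

\subsection{Finding the Occurrences of the Prefixes}

\begin{lemma}\label{lem:head}
The $k$-mismatch occurrences of $Q_h$ and their distances can be reported, each upon reading its last character, in $\Ot(k)$ space and $\Ot(k)$ time for every $k$ consecutive text characters.
\end{lemma}

\begin{proof}
Let $j^*<h$ be the largest index for which Lemma~\ref{lem:test} returned a value $\rho$. It exists because $|Q_0|\le64k$. For each $j>j^*$, \emph{level $j$} reports every $k$-mismatch occurrence $i$ of $Q_j$, together with its mismatch information and $\sk(T[0\dd i))$.

The \emph{candidates} of level $j$ are the positions accepted by the filter for $Q_j$. They are more than $k$ apart, since $Q_j$ has no $64k$-period of length at most $k$. We maintain the sketch of the text read so far. Given $\sk(T[0\dd i))$, we can therefore compute $\sk(T[i\dd i+L_j))$ and verify a candidate $i$ in $\Ot(k)$ time. It remains to supply $\sk(T[0\dd i))$.

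\emph{Records.}
Put $Q=Q_{j-1}$, $L=L_{j-1}$, and $w=L/4\ge8k$. Partition the starting positions into blocks $[b\dd b+w)$. The \emph{record} of a block consists of positions $u\le v$ in $[b,b+w]$, a positive integer $g$ dividing $v-u$, and an $\Ot(k)$-space description of a string $Y$ of length $v-u$. The string $Y$ can be scanned in $\Ot(1)$ time per character. We require three properties.
\begin{enumerate}
\item[(i)] Every $k$-mismatch occurrence of $Q$ in the block has the form $u+ag\le v$, for an integer $a\ge0$.
\item[(ii)] $T[u\dd v)=Y+Z^{(v-u)/g}$ for some string $Z$ of length $g$, and the two summands are never both non-zero at a position.
\item[(iii)] The record includes $\sk(T[0\dd v))$. Either it also includes $\sk(T[0\dd u))$, or $Z$ is known to be zero.
\end{enumerate}
The string $Z$ is not stored. We build the record by the time $b+w+L$ characters have been read.

\emph{Building a record when $j-1=j^*$.}
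Take $v=b+w$. Let $Y=T[u\dd v)$ be the longest suffix of $T[b\dd v)$ with $258k$-period $\rho$, maintained by Fact~\ref{fact:periodic}(b). Take $g=1$ and $Z=0$, and save the text sketch at $v$. If $i$ is an occurrence of $Q$ in the block, then $T[i\dd v)$ is within distance $k$ of a prefix of $Q$. It thus has $258k$-period $\rho$, so $i\ge u$.

\emph{Building a record when $j-1>j^*$.}
We use the following data structure of~\cite[Section 4]{CKP19}. It maintains a set of $2k$-periods of $Q$, each at most $L/4$, in $\Ot(k)$ space. A period $\pi$ is inserted in $\Ot(k)$ time, given the mismatch information of $Q[0\dd L-\pi)$ and $Q[\pi\dd L)$. Let $g$ be the greatest common divisor of the inserted periods. Given $x$, the structure reports in $\Ot(1)$ time whether $Q$ is constant on the class of $x$ modulo $g$. If it is not, the structure returns $Q[x]$.

Level $j-1$ reports the occurrences of $Q$ in the block. If there are none, we discard all candidates of the block. Otherwise, let $u$ be the first and $v$ the last. We keep their prefix sketches and the mismatch information of $u$. If $u=v$, take $g=1$ and the empty string $Y$.

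For each occurrence $i>u$, insert $\pi=i-u$ when $i$ is reported. The required information is available. Indeed, $Q[x]$ and $Q[x+\pi]$ are aligned with the same text character in the occurrences $i$ and $u$. If they differ, one of the two occurrences has a mismatch there. This reveals the text character, and hence both pattern characters.

At the end of the block, call a class modulo $g$ \emph{blank} if $Q$ is constant on it and it contains no mismatch of the occurrence $u$. Let $Y[x]=0$ on blank classes and $Y[x]=T[u+x]$ elsewhere. On a blank class, $T[u+x]=Q[x]$ is constant, which gives (ii). On any other class we know $Q[x]$, either from the data structure or, if $Q$ is constant there, from a mismatch in that class. The mismatch information of $u$ then gives $T[u+x]$. After sorting these mismatches by position and by class, each $Y[x]$ takes $\Ot(1)$ time.

\emph{Using a record.}
During the next $w$ arrivals, scan $Y$ to compute $\sk(Y)$. If $Z$ is known to be zero, Fact~\ref{fact:sketch}(c) gives $\sk(T[0\dd u))$. Otherwise, provided $u<v$, equation~\eqref{eq:add} gives
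\[
\sk(Z^{(v-u)/g})=\sk(T[u\dd v))-\sk(Y),
\]
and Fact~\ref{fact:sketch}(c) gives $\sk(Z)$. This work ends after $b+L+2w<b+L_j$ characters, before any candidate of the block is announced.

Now scan $Y$ again, one character per arrival. Time the scan so that, for $u\le i\le v$, it has sketched $Y[0\dd i-u)$ when $i+L_j$ text characters have been read. An occurrence of $Q_j$ is also an occurrence of $Q$. By (i), we may discard every candidate that is not of the form $i=u+ag\le v$. For $a=0$, the required sketch is known. For $a\ge1$, we have
\[
\sk(T[u\dd i))=\sk(Y[0\dd i-u))+\sk(Z^a),
\]
which yields $\sk(T[0\dd i))$ in $\Ot(k)$ time.

\emph{Complexities.}
A block is active for at most $w+L_j=O(w)$ arrivals, so each level holds $O(1)$ records. A level spends $\Ot(1)$ time per character. It also spends $\Ot(k)$ time per block, per candidate, and per occurrence received from the previous level. Any $k$ consecutive arrivals contain $O(1)$ such events, and there are $O(\log m)$ levels.
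\end{proof}

\subsection{Reporting without Delay}

We finish with the usual head and tail technique~\cite{CFPSS16,CKP19,GKKP20}.

\begin{lemma}\label{lem:aperiodic}
If $Q_h$ is declared aperiodic, the $k$-mismatch problem for $P$ can be solved from the summary of $P$, without delay, in $\Ot(k)$ space and $\Ot(1)$ worst-case time per character.
\end{lemma}

\begin{proof}
Run Lemma~\ref{lem:head} on groups of $k$ characters, processing each group while the next one arrives. An occurrence of $Q_h$ ending at position $e$ is then known before $T[e+2k]$ arrives. It remains to compare the last $3k$ characters of $P$ with $T[e+1]\cdots T[e+3k]$. Using a buffer of recent text, make three comparisons upon each of the arrivals $e+2k+1,\dots,e+3k$. Add the two distances, and report the sum if it is at most $k$. Occurrences of $Q_h$ are more than $k$ apart, so $O(1)$ of them are pending at any time.
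\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the summary of Section~\ref{sec:pattern}. If $m<67k$, apply Lemma~\ref{lem:periodic} with $\rho=1$. Otherwise, if $Q_h$ is declared aperiodic, apply Lemma~\ref{lem:aperiodic}.

In the remaining case, we have a $256k$-period $\rho\le k$ of $Q_h$, which is a $259k$-period of $P$. From $\sk_{259k}(P)$ and the stored ends of $P$, compute the sketches of $P[0\dd m-\rho)$ and $P[\rho\dd m)$, and then their mismatch information. Together with the first and last $\rho$ characters of $P$, this lists the non-zero entries of $\G$. Apply Lemma~\ref{lem:periodic}.

Each of the two passes starts with $\Ot(k)$ setup work. We spread it over the first $\lceil k/2\rceil$ arrivals while buffering the input. We then process $O(1)$ characters per arrival and catch up by the $k$th arrival. No answer is due earlier, because $k\le m$. A union bound over the polynomially many randomized steps gives correctness with high probability.
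\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Let $\tau_0=\min(k/\sqrt m,\sigma)$ and $s=\max(k,\lceil m/\tau_0^\delta\rceil)=O(k+m^{1-\eps\delta})$. Then $\tau\le\tau_0m/s\le\tau_0^{1+\delta}$, so $\tau^{1-\delta}\le\tau_0$. Also $k^\eps\le m^\eps\le\tau_0$. Theorem~\ref{thm:main} gives total time $\Ot(n\tau_0)$.
\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}

Fix $A,B\subseteq[0\dd m)$ with $|A|+|B|\le k$. For indeterminates $(x_p)_{p\in A}$ and $(y_q)_{q\in B}$, let $z_i=\sum_{p+q=i}x_py_q$. Binary values of $y$ describe a reversed pattern. Binary values of $x$ describe a text, which we pad with $m$ zeros on each side. Every alignment has distance at most $k$. This distance is the number of ones in the pattern and in the text window, minus twice the corresponding $z_i$.

An \emph{arithmetic program with $s$ registers} is a fixed sequence of additions, subtractions, multiplications, and print instructions. Its operands are registers, indeterminates, or arbitrary field constants, and its results go to registers. It must print the polynomials $z_0,z_1,\dots$ in this order. The program may depend arbitrarily on $A$ and $B$, and it may read any indeterminate at any time.

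We use Sch\"onhage's asymptotic sum inequality~\cite{Sch81}: for $a>1$, the border rank of $c$ independent products of an $a\times b$ by a $b\times a$ matrix is at least $c(a^2b)^{\omega/3}$. Field extensions preserve $\omega$, so we may assume that the field is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Round $k$ and $m$ down, and $s$ up, to powers of two. This changes the bound by a constant factor and leaves $\tau_2\ge16$. Put
\[
a=\frac{\tau_2s}{k},\qquad c=\frac{2s}{a^2},\qquad L=4s,\qquad W=\frac m{8s}.
\]
Since $\tau_2^2\le k^2/s$, we have $a^2\le s$, and all four numbers are integers.

\emph{The supports.}
The set $A$ has blocks $j<W$, and $B$ has blocks $j<2W$. Block $j$ consists of positions $jL+o$, for offsets $o$ specified below. An offset of $A$ and an offset of $B$ always sum to less than $L$. For $w\in[W\dd2W)$, the outputs in the \emph{window} $[wL\dd(w+1)L)$ therefore pair block $j$ of $A$ with block $w-j$ of $B$, for all $j<W$. We claim that these outputs span the entries of $c$ independent products of an $a\times b$ by a $b\times a$ matrix, with $b=\Theta(\tau_2)$.

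If $\tau_2=k^2/m$, put $b=W/c=\tau_2/16$. Give block $j$ of $A$ the offsets $a^2(j\bmod c)+ai$ for $i<a$. Give each block of $B$ the offsets $l<a$. The total size is $3Wa\le k$. The output at offset $a^2u+ai+l$ is entry $(i,l)$ of a matrix product whose inner index runs over the blocks $j\equiv u\pmod c$. These $c$ products use disjoint variables.

Otherwise $\tau_2=m/s$, and we put $b=W=\tau_2/8$. Give each block of $A$ the offsets $a^2u+ai$, and each block of $B$ the offsets $a^2u+l$, for all $u<c$ and $i,l<a$. The total size is $3Wca\le k$. The window contains the product of an $a\times b$ and a $b\times a$ matrix whose entries are generic polynomials of degree below $c$. Evaluating the entries at $c$ distinct points is an invertible change of variables, and it gives $c$ independent products. This proves the claim.

\emph{One window.}
Cut the program after the last output of each window, and just before the first window. Some window is printed by a segment with $R$ multiplications, where $WR$ is at most the total number of multiplications. Consider the part of each computed polynomial that is bilinear in $x$ and $y$. The bilinear part of a product is a linear combination of the bilinear parts of its factors, plus two forms of rank at most one. By induction, the outputs of the window lie in the span of $2R$ such forms and the bilinear parts of the $s$ initial register contents.

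Set all variables outside the $c$ matrix products to zero. The $ca^2=2s$ entries of these products are linearly independent. Their span therefore has a subspace $V$ of dimension at least $s$ that lies in the span of the $2R$ forms of rank at most one.

\emph{Recovering all entries.}
Give entry $(i,l)$ of product $u$ the number $a^2u+ai+l$. Multiply row $i$ of the $u$th left factor by $\lambda^{a^2u+ai}$, and column $l$ of every right factor by $\lambda^l$. This multiplies entry number $e$ by $\lambda^e$. Choose a basis of $V$ whose members have distinct lowest-numbered entries, and divide each member by its lowest power of $\lambda$. Letting $\lambda\to0$ shows that some $s$ of the $2s$ entries together have border rank at most $2R$.

Cyclic shifts of $u$, $i$, and $l$ act transitively on the entries by renaming variables. A random shift of our set covers a given entry with probability $1/2$, so some $O(\log s)$ shifts cover all entries. The $c$ products thus have border rank $O(R\log s)$. By the asymptotic sum inequality,
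\[
WR=\Omega\left(\frac{Wc\,(a^2b)^{\omega/3}}{\log s}\right)
=\Omega\left(\frac{m\,\tau_2^{\,\omega-2}(k/s)^{2-2\omega/3}}{\log m}\right).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AW17} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. STOC 2017.
\bibitem{BG14} D.~Breslauer and Z.~Galil. Real-time streaming string-matching. \emph{ACM Trans. Algorithms}, 2014.
\bibitem{CGKKP20} T.~M. Chan, S.~Golan, T.~Kociumaka, T.~Kopelowitz, and E.~Porat. Approximating text-to-pattern Hamming distances. STOC 2020.
\bibitem{CJVX23} T.~M. Chan, C.~Jin, V.~Vassilevska Williams, and Y.~Xu. Faster algorithms for text-to-pattern Hamming distances. FOCS 2023.
\bibitem{CEPP11} R.~Clifford, K.~Efremenko, B.~Porat, and E.~Porat. A black box for online approximate pattern matching. \emph{Inf. Comput.}, 2011.
\bibitem{CFPSS16} R.~Clifford, A.~Fontaine, E.~Porat, B.~Sach, and T.~Starikovskaya. The $k$-mismatch problem revisited. SODA 2016.
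\bibitem{CKP19} R.~Clifford, T.~Kociumaka, and E.~Porat. The streaming $k$-mismatch problem. SODA 2019. Section numbers refer to arXiv:1708.05223.
\bibitem{DL20} Z.~Dvir and A.~Liu. Fourier and circulant matrices are not rigid. \emph{Theory Comput.}, 2020.
\bibitem{FP74} M.~J. Fischer and M.~S. Paterson. String-matching and other products. In \emph{Complexity of Computation}, 1974.
\bibitem{FJPU26} N.~Fischer, C.~Jin, A.~Polak, and P.~Uzna\'nski. Text-to-pattern Hamming distances in time $O(n^{3/2-\epsilon})$. arXiv:2612.33667, 2026.
\bibitem{GU18} P.~Gawrychowski and P.~Uzna\'nski. Towards unified approximate pattern matching for Hamming and $L_1$ distance. ICALP 2018.
\bibitem{GKKP20} S.~Golan, T.~Kociumaka, T.~Kopelowitz, and E.~Porat. The streaming $k$-mismatch problem: Tradeoffs between space and total time. CPM 2020. arXiv:2004.12881.
\bibitem{GKP18} S.~Golan, T.~Kopelowitz, and E.~Porat. Towards optimal approximate streaming pattern matching by matching multiple patterns in multiple streams. ICALP 2018.
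\bibitem{Kar93} H.~Karloff. Fast algorithms for approximately counting mismatches. \emph{Inf. Process. Lett.}, 1993.
\bibitem{LR83} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theor. Comput. Sci.}, 1983.
\bibitem{PP09} B.~Porat and E.~Porat. Exact and approximate pattern matching in the streaming model. FOCS 2009.
\bibitem{Sch81} A.~Sch\"onhage. Partial and total matrix multiplication. \emph{SIAM J. Comput.}, 1981.
\bibitem{Sin26} A.~Sinai. Nonrigidity of the trigonometric system in $L_p$ for $1\le p<2$. arXiv:2608.12170, 2026.
\end{thebibliography}

\end{document}
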